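\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crlre}[dfn]{Corollary}
\newtheorem{xmpl}[dfn]{Example}
\newtheorem{rmrk}[dfn]{Remark}

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\cll}{\mathcal{L}}
\newcommand{\clu}{\mathcal{U}}

\title[Product systems and $E_0$-semigroups]{The semigroups over which every product system comes from an $E_0$-semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the countable cancellative semigroups $Q$ with identity over which every product system comes from an $E_0$-semigroup. The answer is the same for Hilbert spaces, for proper $C^*$-correspondences and for arbitrary full $C^*$-correspondences: $Q$ must embed in a group which is assembled from translates of $Q$ in a tree-like way. Equivalently, $Q$ embeds in its universal group $G$, and $\bbz G$ has projective dimension at most one over $\bbz Q$. All left Ore semigroups qualify, with or without an order unit, and so do their free products. An Artin monoid qualifies exactly when it is a free product of Artin monoids of spherical type. In particular, the existence theorem of Hossain and Sundar fails in the quasi-lattice ordered case.
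\end{abstract}

\noindent {\bf AMS Classification No. :} {Primary 46L55; Secondary 46L08, 20M30.}
\tableofcontents

\section{Introduction}

The subject of this paper is the range of validity of Arveson's correspondence
\begin{equation}
\label{Arveson}
\big\{\textrm{$E_0$-semigroups}\big\} \longleftrightarrow \big\{\textrm{product systems}\big\}.
\end{equation}
Every $E_0$-semigroup has a product system, and a product system which arises in this way is called \emph{concrete}. Arveson (\cite{Arv_Fock4}) proved that all product systems of Hilbert spaces over $(0,\infty)$ are concrete. Skeide found a short proof (\cite{Skeide_simple}) and developed the one-parameter theory for Hilbert modules (see \cite{Skeide_memoir}).

Over a general discrete semigroup, the question was posed by Sundar (\cite{Sundar}), following his work with Murugan (\cite{MS}) on finitely generated subsemigroups of $\bbz^d$. For Hilbert spaces, he obtained a positive answer for normal subsemigroups of groups and for Ore semigroups with an order unit. He also obtained a negative answer for cancellative semigroups which do not embed in a group. Hossain and Sundar (\cite[Thm. 1.2]{HS}) proved the Hilbert module version for Ore semigroups with an order unit, and they noted in \cite{HS2} that it holds for free semigroups as well.

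The interest of the module version lies in another theorem of \cite{HS}. If a proper product system is concrete, then its reduced $C^*$-algebra is Morita equivalent to a semigroup crossed product, and groupoid methods become available. Hossain and Sundar raise the problem of determining the semigroups for which Eq.~\ref{Arveson} and its module version hold. They ask in particular about the multiplicative semigroup of natural numbers, about semigroups which are not Ore, and about quasi-lattice ordered semigroups. We solve the general problem for countable cancellative semigroups, which is the setting of \cite{HS}.

\subsection{Main results}

Let $Q$ be a countable cancellative semigroup with identity $e$. We consider product systems over $Q$, and hence $E_0$-semigroups over $Q^{op}$. Thus, our $Q$ is the semigroup $P^{op}$ of \cite{HS}. Coefficient algebras are separable, and fibres are full and countably generated. A product system is \emph{proper} if the left action on each fibre is by compact operators.

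Suppose that $Q$ is a subsemigroup of a group $G$. For $x,y \in G$, write $x \leq y$ if $y \in xQ$. A subset $D \subset G$ is \emph{hereditary} if $x \leq y \in D$ implies $x \in D$. A \emph{path} is a finite sequence in $G$ whose consecutive terms are comparable. A subset is \emph{connected} if any two of its points are joined by a path inside it. The empty set counts as connected.

\begin{thm}
\label{main}
For a countable cancellative semigroup $Q$ with identity, the following are equivalent.
\begin{enumerate}
\item Every product system of Hilbert spaces over $Q$ is concrete.
\item Every proper product system over $Q$ with unital coefficient algebra is concrete.
\item For every separable $C^*$-algebra $B$, every product system over $Q$ with coefficient algebra $B$ is isomorphic to the product system of an $E_0$-semigroup over $Q^{op}$ on $\cll_B(\ell^2 \otimes B)$.
\item $Q$ is a generating subsemigroup of a group $G$ in which the intersection of any family of connected hereditary subsets is connected.
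\item $Q$ is a subsemigroup of a group $G$ which has sequences $(g_n)_{n \geq 1}$ and $(h_n)_{n \geq 2}$ such that
\begin{equation}
\label{cover}
G=\bigcup_{n=1}^{\infty}g_nQ, \qquad g_nQ \cap \bigcup_{i<n}g_iQ=h_nQ \quad (n \geq 2).
\end{equation}
\item $Q$ embeds in its universal group $G$, and the right $\bbz Q$-module $\bbz G$ has projective dimension at most one.
\end{enumerate}
The group in $(4)$ or $(5)$ is necessarily the universal group of $Q$.
\end{thm}

We call $Q$ \emph{arboreal} if these conditions hold. Recall that $Q$ is left Ore if $Qs \cap Qt \neq \emptyset$ for all $s,t \in Q$, i.e. if $Q^{op}$ is right Ore. The next theorem applies the criterion to some familiar classes.

\begin{thm}
\label{main_classes}
\begin{enumerate}
\item Every left Ore semigroup is arboreal. Countable free products and retracts of arboreal semigroups are arboreal.
\item If neither $Q_1$ nor $Q_2$ is a group, then $Q_1 \times Q_2$ is arboreal if and only if both factors are left Ore.
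\item A finitely generated Artin monoid is arboreal if and only if it is a free product of Artin monoids of spherical type. In particular, a finitely generated right-angled Artin monoid is arboreal if and only if it is a free product of free abelian monoids.
\end{enumerate}
\end{thm}

Part (1) removes the order unit from \cite[Thm. 1.2]{HS}. It covers $(\bbn,\times)$ and the full $ax+b$-semigroup of any countable integral domain. By part (2), the quasi-lattice ordered semigroup $\bbn_0 \times \bbf_2^+$ is not arboreal, so the question with which \cite{HS} closes has a negative answer. Over $\bbf_2^+ \times \bbf_2^+$, there is even a counterexample with finite dimensional fibres (Example~\ref{square}). We also show that $Q$ can be arboreal while $Q^{op}$ is not, and that a surface group contains an arboreal semigroup which is neither Ore nor a free product.

Several ingredients have precedents. The use of stabilisation for a single correspondence is due to Skeide (see \cite{Skeide_memoir}), and taking a direct sum over $G$ is the device of Packer and Raeburn (\cite{PR}). Pairing a left with a right dilation goes back to Arveson and Skeide (\cite{Arveson}, \cite{Skeide_simple}), and Sundar's counterexample in \cite{Sundar} is the model for the first step in the proof of Prop.~\ref{Hilbert}. The equivalence of (4), (5) and (6) is close in spirit to Chen's description of the finite posets over which diagrams can be amalgamated (\cite{Chen}), and to the work of Cheng and Mitchell (\cite{CM}) on posets of cohomological dimension one with a chain condition. No finiteness or chain condition is available here, and we do not use their results.

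The paper is organised as follows. Section~\ref{sec-prelim} contains the preliminaries. We prove $(4) \Rightarrow (5)$ in Section~\ref{sec-cover} and $(5) \Rightarrow (3)$ in Section~\ref{sec-exist}. In Section~\ref{sec-obstr}, we show that each of (1) and (2) implies (4). Section~\ref{sec-homol} treats (6) and completes the proof of Thm.~\ref{main}. Thm.~\ref{main_classes} and the examples are in Section~\ref{sec-appl}.

We use the following conventions.
\begin{itemize}
\item $\bbn=\{1,2,\cdots\}$, $\bbn_0=\bbn \cup \{0\}$ and $\ell^2=\ell^2(\bbn)$. The free monoid on two letters is $\bbf_2^+$.
\item Semigroups are countable and have an identity, which is preserved by homomorphisms and belongs to every subsemigroup. The letters $Q$ and $Q_i$ denote cancellative semigroups.
\item The universal group of $Q$ has the elements of $Q$ as generators and the multiplication table of $Q$ as relations. Every homomorphism from $Q$ to a group factors uniquely through it.
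\item $\cll_B(\cle)$ and $\clk_B(\cle)$ are the adjointable and the compact operators on a Hilbert $B$-module $\cle$.
\end{itemize}

\section{Preliminaries}
\label{sec-prelim}

\subsection{Left and right dilations}

A product system over $Q$ with coefficient algebra $B \neq 0$ is a family $X=\{X_s\}_{s \in Q}$ of non-degenerate $B$-$B$-correspondences with an associative multiplication, such that
\[
U_{s,t}:X_s \otimes_B X_t \ni a \otimes b \mapsto ab \in X_{st}
\]
is a unitary bimodule map. We require that $X_e=B$, and that $U_{e,s}$ and $U_{s,e}$ are the module actions. As stated in the introduction, $B$ is separable and each $X_s$ is full and countably generated.

A \emph{left dilation} of $X$ is a full Hilbert $B$-module $\cle$ together with unitaries $\sigma_s:\cle \otimes_B X_s \to \cle$, written $\xi \otimes a \mapsto \xi a$, such that $(\xi a)b=\xi(ab)$. In this case, $\alpha_s(T):=\sigma_s(T \otimes 1)\sigma_s^*$ defines an $E_0$-semigroup over $Q^{op}$ on $\cll_B(\cle)$ whose product system is $X$. Conversely, the product system of an $E_0$-semigroup on $\cll_B(\cle)$ has a left dilation on $\cle$ (see \cite[Section 4]{HS}). Hence, \emph{$X$ is concrete if and only if it has a left dilation}, and we use only this description.

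A \emph{right dilation} of $X$ is a non-zero Hilbert space $R$ with a non-degenerate representation of $B$, together with $B$-linear unitaries $\tau_s:X_s \otimes_B R \to R$, written $a \otimes r \mapsto ar$, such that $a(br)=(ab)r$. Let $M$ be the commutant of $B$ in $B(R)$. For $T \in M$, set $\beta_s(T):=\tau_s(1 \otimes T)\tau_s^*$, so that
\[
\beta_s(T)(ar)=a(Tr).
\]
Then, $\beta_s$ is an endomorphism of $M$ and $\beta_s\beta_t=\beta_{st}$.

\begin{rmrk}\rm
\label{intertwiners}
Let $R$ be a separable Hilbert space, and let $\{\beta_s\}_{s \in Q}$ be normal unital endomorphisms of $B(R)$ with $\beta_e=id$ and $\beta_s\beta_t=\beta_{st}$. The spaces
\[
X_s:=\{a \in B(R): \beta_s(T)a=aT \textrm{ for all } T \in B(R)\}
\]
form a product system of Hilbert spaces over $Q$ under composition (\cite{Arveson}). The space $R$ is a right dilation of it, with $M=B(R)$, and the associated endomorphisms are the given ones.
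\end{rmrk}

\begin{lmma}
\label{pairing}
Let $X$ be a concrete product system over $Q$ with a right dilation $R$, and let $M$ and $\beta$ be as above. Let $G$ be the universal group of $Q$, with canonical map $s \mapsto \overline{s}$. Then, there exist a non-zero Hilbert space $H$ and faithful normal unital representations $j_x:M \to B(H)$, $x \in G$, such that
\begin{equation}
\label{jx}
j_{x\overline{s}}=j_x \circ \beta_s \qquad (x \in G,\ s \in Q).
\end{equation}
In particular, $\overline{s}=\overline{t}$ implies $\beta_s=\beta_t$.
\end{lmma}
\textit{Proof.} Let $(\cle,\sigma)$ be a left dilation. Set $H:=\cle \otimes_B R$ and $j(T):=1 \otimes T$ for $T \in M$. We have
\[
\langle \xi \otimes r|j(T)(\eta \otimes r')\rangle=\langle r|\langle \xi|\eta\rangle Tr'\rangle.
\]
This shows that $j$ is normal and, as $\cle$ is full, that $j$ is faithful. The unitary $V_s:=(1 \otimes \tau_s)(\sigma_s \otimes 1)^*$ satisfies $V_s(\xi a \otimes r)=\xi \otimes ar$ for $a \in X_s$. Evaluating on such vectors gives $V_sV_t=V_{st}$ and $V_sj(T)=j(\beta_s(T))V_s$. So $V$ induces a unitary representation of $G$, and we take $j_x(T):=V_xj(T)V_x^*$. \hfill $\Box$

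\subsection{Hereditary sets}

Let $Q$ be a subsemigroup of a group $G$. The pre-order $\leq$ is invariant under left translations. The following facts are immediate from the definitions.
\begin{itemize}
\item $G$ is connected if and only if it is generated by $Q$.
\item For $y \in G$, the set $yQ^{-1}=\{x:x \leq y\}$ is connected and hereditary.
\item The connected components of a hereditary set are hereditary.
\item If two hereditary sets are disjoint, then no point of one is comparable with a point of the other.
\end{itemize}

Assume that $(Q,G)$ satisfies condition (4) of Thm.~\ref{main}. For $x,y \in G$, there is then a smallest connected hereditary set containing $x$ and $y$, which we denote by $\langle x,y\rangle$. We let $\ell(x,y)$ be the least $n$ for which there is a path $x=x_0,x_1,\cdots,x_n=y$ inside $\langle x,y\rangle$.

\section{A covering result}
\label{sec-cover}

In this section, we construct the sequences in Eq.~\ref{cover}. Translates of $Q$ are added one at a time, and the function $\ell$ ensures that every point is eventually covered. For a hereditary set $D$, let $\partial D:=DQ \setminus D$. Note that $(\partial D)Q \subset \partial D$.

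\begin{lmma}
\label{step}
Suppose that $(Q,G)$ satisfies condition $(4)$ of Thm.~\ref{main}. Let $u \in G$, let $D$ be a component of $G \setminus uQ$, and let $z \in D$. Then, there exist $k \in uQ$ and $v \in D$ such that
\[
\partial D=kQ, \qquad v \leq k, \qquad \ell(v,z)<\ell(u,z).
\]
\end{lmma}
\textit{Proof.} The set $D$ is hereditary. A point of $\partial D$ is comparable with a point of $D$ and is not in $D$. Hence, $\partial D \subset uQ$.

Let $u=x_0,\cdots,x_n=z$ be a path in $\langle u,z\rangle$ with $n=\ell(u,z)$. Let $i$ be the largest index with $x_i \notin D$, and set $k:=x_i$. Then, $i<n$ and $x_{i+1} \in D$. Since $D$ is hereditary, $x_{i+1} \leq k$. Thus, $k \in \partial D$.

Let $y \in \partial D$. The set $D \cup yQ^{-1}$ is connected and hereditary, and it contains $u$ and $z$. So it contains $\langle u,z\rangle$, and in particular $k$. As $k \notin D$, we get $k \leq y$. This proves that $\partial D=kQ$.

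Let $m$ be the largest index with $x_m \leq k$, and set $v:=x_m$. Since $m \geq i+1$, we have $v \in D$. The set $\langle v,z\rangle \cup kQ^{-1}$ is connected and hereditary, and it contains $u$ and $z$. So it contains the whole path. By the choice of $m$, the points $x_m,\cdots,x_n$ all lie in $\langle v,z\rangle$. Therefore, $\ell(v,z) \leq n-m<n$. \hfill $\Box$

\begin{ppsn}
\label{covering}
If $(Q,G)$ satisfies condition $(4)$ of Thm.~\ref{main}, then it satisfies condition $(5)$.
\end{ppsn}
\textit{Proof.} Call a finite sequence $g_1,\cdots,g_n$ \emph{admissible} if the following hold, where $W:=\bigcup_{i \leq n}g_iQ$.
\begin{enumerate}
\item[(a)] For $2 \leq m \leq n$, the set $g_mQ \cap \bigcup_{i<m}g_iQ$ is a left translate of $Q$.
\item[(b)] Each component of $G \setminus W$ is a component of $G \setminus g_iQ$ for some $i \leq n$.
\end{enumerate}
A sequence with one term is admissible.

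Let $g_1,\cdots,g_n$ be admissible, let $z \notin W$, and let $D$ be the component of $z$ in $G \setminus W$. Choose $u=g_i$ such that $D$ is a component of $G \setminus uQ$. Let $k$ and $v$ be given by Lemma~\ref{step}.

\textit{Claim:} The sequence $g_1,\cdots,g_n,v$ is admissible. Moreover, either $z \in vQ$, or the component of $z$ in $G \setminus (W \cup vQ)$ is a component of $G \setminus vQ$.

We have $vQ \subset D \cup \partial D$ and $\partial D=kQ \subset vQ \cap W$. Since $D \cap W=\emptyset$, it follows that $vQ \cap W=kQ$, which gives (a). It also follows that the components of $G \setminus W$ other than $D$ do not meet $vQ$. So they are components of $G \setminus (W \cup vQ)$, and the remaining components of this set are those of $D \setminus vQ$.

Let $D'$ be a component of $D \setminus vQ$, and suppose that $y \notin vQ$ is comparable with a point of $D'$. Then, $y \in D \cup \partial D$. As $\partial D \subset vQ$, we have $y \in D \setminus vQ$, and so $y \in D'$. Thus, $D'$ is a component of $G \setminus vQ$. This proves the claim.

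If $z \notin vQ$, we repeat the step with $v$ in the role of $u$. Since $\ell(v,z)<\ell(u,z)$, the point $z$ is covered after finitely many steps. The group $G$ is countable, so we can treat its elements one after another. If $G$ is covered at a finite stage, we repeat the last term indefinitely. \hfill $\Box$

\begin{ppsn}
\label{universal}
If $(Q,G)$ satisfies condition $(5)$ of Thm.~\ref{main}, then $G$ is the universal group of $Q$.
\end{ppsn}
\textit{Proof.} By Eq.~\ref{cover}, $G$ is connected. Let $\phi$ be a homomorphism from $Q$ to a group $K$. Define $f:G \to K$ inductively by $f(g_ns):=c_n\phi(s)$. Here, $c_1$ is arbitrary, and $c_n \in K$ is chosen so that the new value at $h_n$ equals the old one. The two definitions then agree on all of $h_nQ$, and $f(xs)=f(x)\phi(s)$ for $x \in G$ and $s \in Q$.

Multiplying on the left by a constant, we can assume that $f(e)=e$. As $G$ is connected, these two properties determine $f$. For $g \in G$, the function $x \mapsto f(g)^{-1}f(gx)$ has both of them. Hence, $f$ is a homomorphism, and it is the only one which extends $\phi$. \hfill $\Box$

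\section{Construction of $E_0$-semigroups}
\label{sec-exist}

Let $X$ be a product system over $Q$ with coefficient algebra $B$, and set $\clf:=\ell^2 \otimes B$. We need the following form of the stabilisation theorem (\cite[Prop. 7.4]{Lance}): if $B$ is $\sigma$-unital and $Y$ is a full countably generated Hilbert $B$-module, then $\ell^2 \otimes Y \cong \ell^2 \otimes B$. Since $\clf \otimes_B X_s \cong \ell^2 \otimes X_s$, the set
\[
\clu_s:=\{\textrm{unitaries from $\clf \otimes_B X_s$ onto $\clf$}\}
\]
is non-empty for each $s \in Q$. For $u \in \clu_s$ and $v \in \clu_t$, define
\[
u \star v:=v(u \otimes 1)(1 \otimes U_{s,t})^* \in \clu_{st}.
\]
Thus, $(u \star v)(\xi \otimes ab)=v(u(\xi \otimes a) \otimes b)$. This product is associative, and the module action $\clf \otimes_B B \to \clf$ is its identity. The defining formula can be solved for $v$, which gives the following property.
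\begin{equation}
\label{division}
\textrm{For $u \in \clu_s$ and $w \in \clu_{st}$, exactly one $v \in \clu_t$ satisfies $u \star v=w$.}
\end{equation}
A left dilation of $X$ on $\clf$ is the same thing as a homomorphism $s \mapsto \sigma_s \in \clu_s$.

\begin{ppsn}
\label{existence}
If $(Q,G)$ satisfies condition $(5)$ of Thm.~\ref{main}, then $X$ has a left dilation on $\clf$.
\end{ppsn}
\textit{Proof.} Let $W \subset G$ satisfy $WQ \subset W$. By a \emph{flat family} on $W$, we mean a choice of $\gamma(x,y) \in \clu_{x^{-1}y}$, for $x \leq y$ in $W$, such that
\[
\gamma(x,y) \star \gamma(y,z)=\gamma(x,z) \qquad (x \leq y \leq z).
\]
Any choice of elements $\eta(y) \in \clu_{g^{-1}y}$, $y \in gQ$, produces a flat family $\gamma_\eta$ on $gQ$ through the equation
\[
\eta(x) \star \gamma_\eta(x,y)=\eta(y).
\]
This follows from Eq.~\ref{division} and associativity. In particular, $g_1Q$ carries a flat family.

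Suppose that $\gamma$ is a flat family on $W:=\bigcup_{i<n}g_iQ$. Write $g=g_n$ and $h=h_n$, and pick $u \in \clu_{g^{-1}h}$. Set $\eta(y):=u \star \gamma(h,y)$ for $y \in hQ$, and choose $\eta(y)$ arbitrarily for $y \in gQ \setminus hQ$. For $x \leq y$ in $hQ$, we have $\eta(x) \star \gamma(x,y)=\eta(y)$. So $\gamma_\eta$ and $\gamma$ agree on $hQ=gQ \cap W$. A chain $x \leq y \leq z$ in $W \cup gQ$ lies in $W$ if $x \in W$, and in $gQ$ if $x \in gQ$. Hence, $\gamma$ and $\gamma_\eta$ combine to a flat family on $W \cup gQ$. By induction, there is a flat family $\gamma$ on $G$.

Let $\cle:=\bigoplus_{x \in G}\clf$, which is isomorphic to $\clf$. For $s \in Q$, define
\[
\sigma_s\big((\xi \otimes \delta_x) \otimes a\big):=\gamma(x,xs)(\xi \otimes a) \otimes \delta_{xs} \qquad (\xi \in \clf,\ a \in X_s).
\]
Since $x \mapsto xs$ is a bijection of $G$, the map $\sigma_s:\cle \otimes_B X_s \to \cle$ is unitary. The identity $\gamma(x,xs) \star \gamma(xs,xst)=\gamma(x,xst)$ says that $(\cle,\sigma)$ is a left dilation. \hfill $\Box$

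\begin{rmrk}\rm
If $\sigma$ and $\sigma'$ are left dilations of $X$ on $\clf$, then the unitaries $\sigma'_s\sigma_s^*$ form a cocycle which carries one $E_0$-semigroup to the other. So the $E_0$-semigroup in Thm.~\ref{main}(3) is unique up to cocycle conjugacy, as in the one-parameter case (\cite{Skeide_memoir}).
\end{rmrk}

\section{Obstructions}
\label{sec-obstr}

We now show that condition (4) is necessary. Neither of the two arguments assumes that the module carrying the left dilation is countably generated.

\subsection{Product systems of Hilbert spaces}

Let $Q$ be a subsemigroup of its universal group $G$. A \emph{pointed diagram} consists of separable Hilbert spaces $H_x$ with unit vectors $\xi_x$, for $x \in G$, and normal unital homomorphisms $\iota_{x,y}:B(H_y) \to B(H_x)$, for $x \leq y$, such that
\[
\iota_{x,x}=id, \qquad \iota_{x,y}\circ \iota_{y,z}=\iota_{x,z}, \qquad \langle \xi_x|\iota_{x,y}(T)\xi_x\rangle=\langle \xi_y|T\xi_y\rangle.
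\]
No invariance under $G$ is required. The unit vectors allow us to pass from a diagram to a semigroup of endomorphisms.

\begin{lmma}
\label{diagram}
Suppose that every product system of Hilbert spaces over $Q$ is concrete. Then, for every pointed diagram, there exist a non-zero Hilbert space $H$ and faithful normal unital representations $\rho_x:B(H_x) \to B(H)$ such that $\rho_y=\rho_x \circ \iota_{x,y}$ whenever $x \leq y$.
\end{lmma}
\textit{Proof.} Let $R:=\bigotimes_{x \in G}(H_x,\xi_x)$ be the infinite tensor product. For $T \in B(H_x)$, let $T^{(x)}$ denote $T$ acting on the factor with index $x$.

Fix $s \in Q$. For each $x$, we can identify $H_x$ with $H_{xs} \otimes K_x$ in such a way that $\iota_{x,xs}(T)=T \otimes 1$. The vector state of $\xi_x$ restricts to that of $\xi_{xs}$ on the first factor. Hence, $\xi_x=\xi_{xs} \otimes \eta_x$ for a unit vector $\eta_x \in K_x$. Therefore,
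\[
R \cong \Big(\bigotimes_{x \in G}(H_{xs},\xi_{xs})\Big) \otimes \Big(\bigotimes_{x \in G}(K_x,\eta_x)\Big),
\]
and the first factor is $R$ after re-indexing. This gives a normal unital endomorphism $\beta_s$ of $B(R)$ with
\[
\beta_s(T^{(xs)})=\iota_{x,xs}(T)^{(x)} \qquad (T \in B(H_{xs})).
\]
The operators $T^{(x)}$ generate $B(R)$, and checking on them gives $\beta_e=id$ and $\beta_s\beta_t=\beta_{st}$.

By Remark~\ref{intertwiners} and Lemma~\ref{pairing}, there are representations $j_x$ of $B(R)$ which satisfy Eq.~\ref{jx}. Set $\rho_x(T):=j_x(T^{(x)})$. Then,
\[
\rho_{xs}(T)=j_x\big(\beta_s(T^{(xs)})\big)=\rho_x(\iota_{x,xs}(T)).
\]
This completes the proof. \hfill $\Box$

\begin{ppsn}
\label{Hilbert}
Suppose that every product system of Hilbert spaces over $Q$ is concrete. Then, $Q$ embeds in its universal group $G$, and $(Q,G)$ satisfies condition $(4)$ of Thm.~\ref{main}.
\end{ppsn}
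\textit{Proof.} Let $\{e_0,e_1\}$ be the standard basis of $\bbc^2$.

\textit{Step 1: $Q$ embeds in $G$.} This is Sundar's observation (\cite{Sundar}), and we include the argument. On $R:=\bigotimes_{r \in Q}(\bbc^2,e_0)$, the formula $\beta_s(T^{(r)}):=T^{(sr)}$ defines a semigroup of normal unital endomorphisms, because $Q$ is cancellative. These endomorphisms are pairwise distinct. By Remark~\ref{intertwiners} and Lemma~\ref{pairing}, the map $s \mapsto \overline{s}$ is injective.

\textit{Step 2: If $D_1$ and $D_2$ are connected and hereditary, then $D_1 \cap D_2$ is connected.} Suppose not. Then, $D_1 \cap D_2$ is a disjoint union of non-empty hereditary sets $D'$ and $D''$. Let $\epsilon$ be the indicator function of $D''$, and let $\theta$ be conjugation by $\mathrm{diag}(1,-1)$ on $M_2(\bbc)$.

Set $(H_x,\xi_x):=(\bbc^2,e_0)$ for $x \in D_1 \cup D_2$, and $(H_x,\xi_x):=(\bbc,1)$ otherwise. For $x \leq y$, define
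\[
\iota_{x,y}:=\begin{cases}
id & \textrm{if } y \in D_1,\\
\theta^{\epsilon(x)+\epsilon(y)} & \textrm{if } y \in D_2,\\
\textrm{the unital map $\bbc \to B(H_x)$} & \textrm{otherwise.}
\end{cases}
\]
If $y \in D_1 \cap D_2$, then $\epsilon(x)=\epsilon(y)$, and the first two formulas agree since $\theta^2=id$. A chain $x \leq y \leq z$ with $z \in D_i$ lies in $D_i$, and $\theta$ preserves the vector state of $e_0$. So this is a pointed diagram.

Let $\rho_x$ be given by Lemma~\ref{diagram}. Since $D_1$ and $D_2$ are connected, $x \mapsto \rho_x$ is constant on $D_1$, and $x \mapsto \rho_x \circ \theta^{\epsilon(x)}$ is constant on $D_2$. For $g \in D'$ and $h \in D''$, we obtain $\rho_h=\rho_g=\rho_h \circ \theta$. This contradicts the faithfulness of $\rho_h$.

\textit{Step 3: If $D_1 \supset D_2 \supset \cdots$ are connected and hereditary, then $\bigcap_i D_i$ is connected.} Suppose that the intersection is a disjoint union of non-empty hereditary sets $D'$ and $D''$. Let $n(x) \in \bbn_0 \cup \{\infty\}$ be the number of indices $i$ with $x \in D_i$. Note that $x \leq y$ implies $n(x) \geq n(y)$. Define
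\[
\Sigma_x:=\begin{cases}
\{0,1\}^{n(x)} & \textrm{if } n(x)<\infty,\\
\textrm{the sequences in $\{0,1\}^{\bbn}$ which are eventually $0$} & \textrm{if } x \in D',\\
\textrm{the sequences in $\{0,1\}^{\bbn}$ which are eventually constant} & \textrm{if } x \in D''.
\end{cases}
\]
Let $H_x:=\ell^2(\Sigma_x)$, and let $\xi_x$ be the basis vector of the zero sequence.

Let $x \leq y$. If $n(y)=\infty$, then $\Sigma_x=\Sigma_y$, and we set $\iota_{x,y}:=id$. If $n(y)<\infty$, then splitting off the first $n(y)$ coordinates writes $\Sigma_x$ as the product of $\Sigma_y$ and a set of tails, and we set $\iota_{x,y}(T):=T \otimes 1$. This is again a pointed diagram. Let $\rho_x$ be given by Lemma~\ref{diagram}.

For $x \in D_i$, let $p_i^x \in B(H_x)$ be the projection onto the span of the sequences whose $i$-th term is $1$. We have $\iota_{x,y}(p_i^y)=p_i^x$ for $x \leq y \in D_i$. Since $D_i$ is connected, $\rho_x(p_i^x)$ does not depend on $x \in D_i$. So, for $g \in D'$ and $h \in D''$,
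\[
\rho_g(p_i^g)=\rho_h(p_i^h) \qquad (i \geq 1).
\]
As $i \to \infty$, the projections $p_i^g$ tend strongly to $0$. The projections $p_i^h$ tend strongly to the non-zero projection onto the span of the sequences which are eventually $1$. This is impossible, because $\rho_g$ and $\rho_h$ are normal and $\rho_h$ is faithful.

Finally, $G$ is countable and connected. So the intersection of any family of subsets of $G$ is the intersection of a countable subfamily, and Steps 2 and 3 give condition (4). \hfill $\Box$

\subsection{Proper product systems}

In the proper case, a single product system detects condition (4).

Let $\bbf$ be the free group on symbols $[s]$, $s \in Q$. For a positive word $w=[s_1]\cdots[s_n]$, possibly empty, set $|w|:=s_1 \cdots s_n \in Q$. Let $A$ be the subgroup of $\bbf$ generated by the elements $w^{-1}w'$, where $w$ and $w'$ are positive words with $|w|=|w'|$. Directly from the definition,
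\begin{equation}
\label{relations}
[e] \in A, \qquad [s]^{-1}A[s] \subset A, \qquad [s][t] \in [st]A.
\end{equation}
Let $\lambda$ be the left regular representation of $\bbf$ on $R:=\ell^2(\bbf)$. Let $B$ be the $C^*$-algebra generated by $\lambda(A)$, which is unital and separable, and set
\[
X_s:=\lambda([s])B \subset B(R).
\]
By Eq.~\ref{relations}, we have $X_e=B$, $BX_s \subset X_s$ and $X_sX_t=X_{st}$. With the inner product $\langle a|b\rangle=a^*b$, we obtain a product system $X$ over $Q$. Each $X_s$ is isomorphic to $B$ as a right Hilbert module, so $X$ is proper and its fibres are full.

\begin{ppsn}
\label{proper}
If this product system $X$ is concrete, then $Q$ embeds in its universal group $G$, and $(Q,G)$ satisfies condition $(4)$ of Thm.~\ref{main}.
\end{ppsn}
\textit{Proof.} The space $R$ is a right dilation of $X$, and $\beta_s(T)=\lambda([s])T\lambda([s])^*$. For a subset $S \subset \bbf$ with $AS=S$, the projection $1_S$ onto $\ell^2(S)$ commutes with $B$, and
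\[
\beta_s(1_S)=1_{[s]S}.
\]
Let $j_x$ be given by Lemma~\ref{pairing}.

Suppose that $\overline{s}=\overline{t}$. Then, $\beta_s(1_A)=\beta_t(1_A)$, i.e. $[s]A=[t]A$. For each $r \in Q$, extend the injection $Q \ni q \mapsto rq$ to a permutation of the disjoint union $Q \sqcup \bbn$. This defines an action of $\bbf$ in which a positive word $w$ sends $e$ to $|w|$. So $A$ fixes $e$, and $[s]A=[t]A$ gives $s=t$. Thus, we can regard $Q$ as a subsemigroup of $G$.

The \emph{trace from $x \in G$} of a word $[s_1]^{\epsilon_1}\cdots[s_n]^{\epsilon_n}$, with $\epsilon_i=\pm 1$, is the path
\[
x,\ \ xs_1^{\epsilon_1},\ \ \cdots,\ \ xs_1^{\epsilon_1}\cdots s_n^{\epsilon_n}.
\]
Reducing the word only deletes terms of the trace, and it does not change the end points.

Fix $g,h \in G$. The projections $j_g(1_{A\omega})$, indexed by the cosets $A\omega$, add up to $1$, and $j_h(1_A) \neq 0$. So we can choose $\omega \in \bbf$ with
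\begin{equation}
\label{nonzero}
j_g(1_{A\omega})\,j_h(1_A) \neq 0.
\end{equation}

\textit{Claim:} If $D$ is a connected hereditary set containing $g$ and $h$, then the trace from $g$ of the reduced word of $\omega$ lies in $D$ and ends at $h$.

For $x \in D$, let $S_x \subset \bbf$ consist of the elements represented by some word whose trace from $x$ lies in $D$ and ends at $h$. The trace from $x$ of a generator $w^{-1}w'$ of $A$ descends to $x|w|^{-1}$ and then ascends to $x$. It stays in $xQ^{-1} \subset D$. Hence, $AS_x=S_x$ and $A \subset S_h$.

If $x$ and $xs$ are both in $D$, then $S_x=[s]S_{xs}$. By Eq.~\ref{jx}, $j_{xs}(1_{S_{xs}})=j_x(1_{S_x})$. Since $D$ is connected,
\[
j_g(1_{S_g})=j_h(1_{S_h}) \geq j_h(1_A).
\]
Together with Eq.~\ref{nonzero}, this shows that $A\omega$ meets $S_g$. So $\omega \in S_g$, and the claim follows.

The path in the claim does not depend on $D$. Therefore, $g$ and $h$ are joined inside the intersection of any family of connected hereditary sets which contain them. This is condition (4). \hfill $\Box$

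\section{A homological criterion}
\label{sec-homol}

\begin{ppsn}
\label{homological}
Let $Q$ be a subsemigroup of its universal group $G$. If $(Q,G)$ satisfies condition $(5)$ of Thm.~\ref{main}, then it satisfies $(6)$. If it satisfies $(6)$, then it satisfies $(4)$.
\end{ppsn}
\textit{Proof.} Assume (5), and let $N_n$ be the span of $\bigcup_{i \leq n}g_iQ$ in $\bbz G$. The module $N_1$ is free, and $N_n/N_{n-1} \cong \bbz[g_nQ]/\bbz[h_nQ]$ is a quotient of a free module by a free submodule. By Auslander's lemma (\cite[Prop. 3]{Auslander}), an increasing union of modules has projective dimension at most one if the first term and all successive quotients do. This gives (6).

Assume (6). Let $F_0$ be the free abelian group on the pairs $(x,z)$ with $x \leq z$, and let $F_1$ be the free abelian group on the triples $(x,y,z)$ with $x \leq y \leq z$. Let $Q$ act by right multiplication on the last entry. Both are free right $\bbz Q$-modules, graded by the last entry. The sequence
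\[
F_1 \stackrel{d}{\longrightarrow} F_0 \longrightarrow \bbz G \longrightarrow 0, \qquad d(x,y,z)=(y,z)-(x,z), \quad (x,z) \mapsto z,
\]
is exact. By (6), $d(F_1)$ is projective, so there is a module map $\phi:d(F_1) \to F_1$ with $d\phi=id$. The degree-preserving part of $\phi$ has the same properties, and so we can assume that $\phi$ preserves degrees.

Let $C$ be the free abelian group on symbols $[x,y]$ with $x \leq y$, and let $\delta[x,y]:=y-x \in \bbz G$. Identify the part of $F_1$ of degree $z$ with the subgroup $C_z \subset C$ spanned by the $[x,y]$ with $y \leq z$. Multiplication by $s$ becomes the inclusion $C_z \subset C_{zs}$. For $x \leq y$, set
\[
c(x,y):=\phi\big((y,y)-(x,y)\big) \in C_y.
\]
Then, $\delta c(x,y)=y-x$, and $c(x,y)+c(y,z)=c(x,z)$ for $x \leq y \leq z$.

The formula $(x,a)\cdot s:=(xs,a+c(x,xs))$ defines a right action of $Q$ on $G \times C$ by permutations. It extends to the universal group $G$. Define $b(x) \in C$ by $(e,0)\cdot x=(x,b(x))$. Then, $b(y)-b(x)=c(x,y)$ for $x \leq y$.

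Let $g,h \in G$, and let $D$ be a connected hereditary set containing them. Summing along a path in $D$, we see that $\delta(b(h)-b(g))=h-g$, and that $b(h)-b(g)$ involves only symbols $[x,y]$ with $x,y \in D$. This element does not depend on $D$. So, if $I$ is an intersection of such sets $D$, it involves only symbols with $x,y \in I$. The coefficients of its image under $\delta$ therefore sum to zero over each component of $I$. Hence, $g$ and $h$ lie in the same component of $I$. \hfill $\Box$

\medskip

\textit{Proof of Thm.~\ref{main}.} Prop.~\ref{covering} gives $(4) \Rightarrow (5)$, and Prop.~\ref{existence} gives $(5) \Rightarrow (3)$. Conditions (1) and (2) are special cases of (3), and they imply (4) by Prop.~\ref{Hilbert} and Prop.~\ref{proper}, respectively. The last assertion of the theorem follows from Prop.~\ref{covering} and Prop.~\ref{universal}. In view of it, Prop.~\ref{homological} gives $(5) \Rightarrow (6) \Rightarrow (4)$. \hfill $\Box$

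\section{Applications}
\label{sec-appl}

We first show that, for many semigroups, the Ore condition is necessary.

\begin{ppsn}
\label{linked}
Let $S$ be a set of non-invertible elements of $Q$ such that every non-invertible element lies in $Qa$ for some $a \in S$. Join $a,b \in S$ by an edge if $Qa \cap Qb \neq \emptyset$, and suppose that the resulting graph is connected. If $Q$ is arboreal, then $Q$ is left Ore.
\end{ppsn}
\textit{Proof.} Let $G$ be the universal group. For $k \in G$, let $N_k:=\{x: x \leq k,\ k \not\leq x\}$. Then, $N_k=\bigcup_{a \in S}ka^{-1}Q^{-1}$, and this set is connected by hypothesis.

Suppose that $g,h \in G$ have no common lower bound. Let $x_0,\cdots,x_n$ be a path from $g$ to $h$ in $\langle g,h\rangle$. By minimality, $\langle g,h\rangle=\bigcup_i x_iQ^{-1}$. Call two points equivalent if each is below the other. If every maximal term of the path were equivalent to $g$ or to $h$, then $\langle g,h\rangle$ would be the disjoint union of $gQ^{-1}$ and $hQ^{-1}$, which is not connected. So $\langle g,h\rangle$ has a maximal element $k$ which is equivalent to neither.

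Let $E$ be obtained from $\langle g,h\rangle$ by removing the points equivalent to $k$. Then, $E$ is hereditary and contains $g$, $h$ and $N_k$. Each maximal run of removed terms in our path is preceded and followed by a point of $N_k$, and it can be replaced by a path in $N_k$. So $g$ and $h$ lie in one component of $E$. This contradicts the minimality of $\langle g,h\rangle$.

Thus, for $s,t \in Q$, the points $s^{-1}$ and $t^{-1}$ have a common lower bound $x$, and $x^{-1} \in Qs \cap Qt$. \hfill $\Box$

\medskip

\textit{Proof of Thm.~\ref{main_classes}.} (1). If $Q$ is left Ore, then it embeds in a group $G=Q^{-1}Q$. Given $g,h \in G$, write $g^{-1}h=s^{-1}t$ with $s,t \in Q$. Then, $gs^{-1}=ht^{-1}$ is a common lower bound of $g$ and $h$. So every hereditary set is connected, and condition (4) of Thm.~\ref{main} holds.

Let $Q$ be the free product of arboreal semigroups $Q_i$. It is cancellative, since it embeds in the free product of their universal groups. Let $X$ be a product system over $Q$. In the notation of Section~\ref{sec-exist}, there is a homomorphism $s \mapsto \sigma_s \in \clu_s$ on each $Q_i$. By the universal property, these extend to such a homomorphism on $Q$, i.e. to a left dilation of $X$.

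Let $r:Q \to Q_1$ be a retraction onto a subsemigroup, and let $X$ be a product system over $Q_1$. Then, $\{X_{r(s)}\}_{s \in Q}$ is a product system over $Q$, and a left dilation of it restricts to a left dilation of $X$.

(2). The product is left Ore if and only if both factors are. Let $S$ consist of the non-invertible elements of the forms $(a,e)$ and $(e,b)$. Any $(a,e)$ and $(e,b)$ have the common left multiple $(a,b)$. So Prop.~\ref{linked} applies.

(3). By \cite{BS}, an Artin monoid is cancellative, and it is left Ore if and only if it is of spherical type, i.e. its Coxeter group is finite. Join two standard generators by an edge when there is a defining relation between them. The monoid is the free product of the Artin monoids of the components of this graph, and each factor is a retract. Adjacent generators have a common left multiple. By Prop.~\ref{linked} and part (1), a factor is arboreal if and only if it is of spherical type. The assertion now follows from part (1). \hfill $\Box$

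\medskip

Combining Thm.~\ref{main} with the Morita equivalence of Hossain and Sundar, we obtain the following.

\begin{crlre}
Let $Q$ be arboreal, and let $X$ be a proper product system over $Q$ with coefficient algebra $B$. Then, there is an action of $Q^{op}$ on $\clk(\ell^2) \otimes B$ by non-degenerate endomorphisms such that $C^*_{red}(X)$ is Morita equivalent to $(\clk(\ell^2) \otimes B) \rtimes_{red} Q^{op}$.
\end{crlre}
\textit{Proof.} By Thm.~\ref{main}, $X$ is the product system of an $E_0$-semigroup on $\cll_B(\clf)$. As $X$ is proper, this $E_0$-semigroup leaves $\clk_B(\clf)=\clk(\ell^2) \otimes B$ invariant (\cite[Section 2]{HS}). For any $E_0$-semigroup which preserves the compact operators, \cite[Thm. 1.1]{HS} states that the reduced $C^*$-algebra of its product system is Morita equivalent to the reduced crossed product of the compact operators. \hfill $\Box$

\begin{rmrk}\rm
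In the results of \cite{HS} and \cite{HS2} on nuclearity, exactness and homotopy invariance of $K$-theory, the order unit serves only to provide an $E_0$-semigroup and the Toeplitz condition. The latter holds whenever $PP^{-1}=G$. So, with their other hypotheses unchanged, those results hold for all right Ore semigroups $P$. For a direct approach to nuclearity and exactness, see \cite{KP}.
\end{rmrk}

\subsection{Examples}

\begin{xmpl}\rm
\label{square}
Let $Q=\bbf_2^+ \times \bbf_2^+$, where the factors are generated by $a_1,a_2$ and by $b_1,b_2$. It is quasi-lattice ordered (\cite{CL}), and it is the right-angled Artin monoid of a square. As a square contains no triangle, any choice of fibres over the generators and of unitaries $X_{a_i} \otimes X_{b_j} \to X_{b_j} \otimes X_{a_i}$ determines a product system over $Q$ (\cite{FS}).

Take $X_c=\bbc^2$ for each generator $c$, and write $x_c$ for the vector $x \in \bbc^2$ viewed in $X_c$. With $v=\mathrm{diag}(1,-1)$, impose the relations
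\[
x_{a_i}y_{b_j}=x_{b_j}y_{a_i} \quad \textrm{for } (i,j) \neq (2,2), \qquad x_{a_2}y_{b_2}=x_{b_2}(vy)_{a_2}.
\]
All the fibres are finite dimensional. Suppose that $(\cle,\sigma)$ is a left dilation. Then, $\rho_c(T):=\sigma_c(1 \otimes T)\sigma_c^*$ is a faithful representation of $M_2(\bbc)$ on $\cle$. Evaluating on the vectors $\xi x_{a_i}y_{b_j}$ gives
\[
\rho_{a_2}(T)=\rho_{b_1}(T)=\rho_{a_1}(T)=\rho_{b_2}(T)=\rho_{a_2}(vTv^*)
\]
for every $T$, which is absurd. So this product system is not concrete.
\end{xmpl}

\begin{xmpl}\rm
Let $Q$ be the semigroup of the maps $t \mapsto 2^jt+i$, with $i,j \in \bbn_0$, under composition. It is left Ore, and hence arboreal. It is generated by $a(t)=2t$ and $b(t)=t+1$. We have $ab=b^2a \in aQ \cap bQ$, whereas $aQ \cap baQ=\emptyset$ by parity. By Prop.~\ref{linked}, $Q^{op}$ is not arboreal.
\end{xmpl}

The last example shows that Thm.~\ref{main} cannot be simplified to a statement about free products of Ore semigroups.

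\begin{xmpl}\rm
Let $\Sigma$ be a closed translation surface of genus two with one cone point, of angle $6\pi$. Rotate it so that no saddle connection is vertical. The group $G=\pi_1(\Sigma)$ acts simply transitively on the cone points of the universal cover, and we identify $G$ with this set.

We use the following standard facts (see \cite{Strebel} and \cite[Chapter 11]{Kapovich}). The flat geodesics between cone points are the chains of saddle connections which make angles at least $\pi$ on both sides at each junction. The leaf space of the vertical foliation of the universal cover is a real tree $(T,d)$. A flat geodesic projects onto a geodesic of $T$, whose length is the total horizontal variation. Every open sector at a cone point contains a saddle connection.

As no saddle connection is vertical, $G$ embeds in $T$. The horizontal coordinate is a $1$-Lipschitz function $f$ on $T$, and the action of an element of $G$ changes it by a constant. Hence,
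\[
x \leq y \quad :\Longleftrightarrow \quad d(x,y)=f(y)-f(x)
\]
is a left-invariant partial order on $G$. It is the order of the semigroup $Q:=\{y:e \leq y\}$.

Let $g,h \in G$, and let $x_0,\cdots,x_n$ be the cone points on the flat geodesic from $g$ to $h$. They form a path, so $Q$ generates $G$. They also lie on the segment $[g,h] \subset T$. If $y_0,\cdots,y_m$ is any path from $g$ to $h$, then the segments $[y_i,y_{i+1}]$ cover $[g,h]$. A cone point on $[y_i,y_{i+1}]$ is below the larger end point. So every connected hereditary set containing $g$ and $h$ contains $x_0,\cdots,x_n$. Thus, $Q$ is arboreal.

There are three sectors of angle $\pi$ at $e$ which point to the left. Choose saddle connections in two of them, ending at $g$ and $h$. Then, $g$ and $h$ are strictly below $e$, and the flat geodesic between them passes through $e$. Since $gQ^{-1} \cup hQ^{-1}$ does not contain $e$, it is not connected. So $g$ and $h$ have no common lower bound, and $Q$ is not left Ore. Nor is $Q$ a non-trivial free product, because its universal group is $G$ by Thm.~\ref{main}, and a surface group is freely indecomposable.
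\end{xmpl}

\begin{rmrk}\rm
The counterexamples of Section~\ref{sec-obstr} have, in general, infinite dimensional fibres. We have not determined the semigroups over which every product system of \emph{finite dimensional} Hilbert spaces is concrete. Example~\ref{square} shows that $\bbf_2^+ \times \bbf_2^+$ is not one of them.
\end{rmrk}

\end{document}
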